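# Chordal distances between test configurations: rooftop envelopes, energy slopes and translations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finski proved that the chordal $L^p$-distance between the geodesic rays of two ample test configurations equals the spectral distance between their filtrations. We give a short proof for all $p\in[1,+\infty]$, with no assumption on the singularities of the test configurations. For finite $p$, the theorem reduces to computing the slope of the Monge–Ampère energy along a rooftop envelope. Two convexity arguments at the initial metric bound this slope from above and from below. The proof also gives an error term of order $1/k$ in degree $k$.

**Table of contents**

1. Introduction
2. Filtrations, potentials and geodesic rays
3. Rooftop envelopes, translations and chordal distances
4. Maximum principle, convexity and energy slopes

## 1. Introduction

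This article gives a short proof of Finski's algebraic formula [Fi] for the speed at which two geodesic rays of positive metrics move apart.

Let $X$ be a connected complex projective manifold of dimension $n$, and let $L$ be an ample line bundle with a smooth positive metric $h_0$. We describe metrics on $L$ by their potentials relative to $h_0$. Bounded plurisubharmonic (psh) metrics carry the Mabuchi–Darvas distances $d_p$, $p\in[1,+\infty[$, and the uniform distance $d_\infty$.

An ample test configuration $\mathcal T$ of $(X,L)$ determines a geodesic ray $u_t$, $t\ge0$, starting at $h_0$, constructed by Phong–Sturm [PS]. It also determines a filtration $\mathcal F_k$ of each space $H^0(X,L^k)$, constructed by Witt Nyström [WN]. For two test configurations we can therefore form the chordal distance of Darvas–Lu [DL] and the spectral distance:

$$
d_p(\{u^1_t\},\{u^2_t\}):=\lim_{t\to\infty}\frac{d_p(u^1_t,u^2_t)}{t},
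\qquad
d_p(\mathcal F^1,\mathcal F^2):=\lim_{k\to\infty}\frac{d_p(\mathcal F^1_k,\mathcal F^2_k)}{k}.
\tag{1.1}
$$

The definitions are recalled in Section 2.

**Theorem 1.1.** *Let $\mathcal T_1,\mathcal T_2$ be ample test configurations of $(X,L)$, and let $p\in[1,+\infty]$. Both limits in (1.1) exist, and*

$$
d_p(\{u^1_t\},\{u^2_t\})=d_p(\mathcal F^1,\mathcal F^2).
\tag{1.2}
$$

*If $D_p$ denotes the common value, then, as $k\to\infty$,*

$$
\Big(\frac{d_p(\mathcal F^1_k,\mathcal F^2_k)}{k}\Big)^p=D_p^p+O(1/k)\quad(p<\infty),
\qquad
\frac{d_\infty(\mathcal F^1_k,\mathcal F^2_k)}{k}=D_\infty+O(1/k).
\tag{1.3}
$$

**Remark 1.2.** a) The identity (1.2) is [Fi, Theorem 1.1]. For finite $p$ and one trivial test configuration, it was obtained by Hisamoto [Hi], after Witt Nyström [WN]. Reboulet [R1] proved the case $p=1$, using non-Archimedean pluripotential theory and Deligne pairings.

b) For finite $p$, the existence of the two limits is due to Chen–Cheng [CC] and Chen–Maclean [CM] respectively. We use none of the results mentioned in a) or b).

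c) We know of no earlier reference for (1.3). The order $1/k$ cannot be improved in general. On $(\mathbb P^1,\mathcal O(1))$, compare the trivial test configuration with the product one of weights $0,\dots,k$. For $p=2$, the left-hand side of (1.3) is then $\frac13+\frac1{6k}$.

Let us outline the argument. Adding a constant to one endpoint of a geodesic translates its velocity. The $d_1$-distances between translates of two potentials therefore determine the distribution of the velocity, and with it every $d_p$. By a formula of Darvas, $d_1$ is a combination of Monge–Ampère energies, one of which is the energy of a rooftop envelope. So for finite $p$ it suffices to find the slope of this energy as $t\to\infty$.

We bound the slope from below by placing a ray of Fubini–Study metrics under the envelope. We bound it from above by a determinant of $L^2$-norms, which is controlled by the maximum principle. The case $p=+\infty$ needs only this last tool. Bergman kernel asymptotics are used for the single metric $h_0$.

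The proof in [Fi] goes through an isometry theorem for submultiplicative norms, the Ohsawa–Takegoshi theorem, semistable reduction, and a Bergman kernel expansion on degenerating families. None of these is needed here, and neither is non-Archimedean pluripotential theory. Apart from the construction of the rays, our analytic inputs are the five classical facts of Section 2.2, which do not involve degenerations.

Several ideas are borrowed. Recovering a spectral measure from the volumes of truncated norms is the method of Chen–Maclean [CM]. Reboulet [R2] builds on it to prove an analogue of (1.2) over non-Archimedean fields, and his argument is the closest to ours in outline. The two energy inequalities of Section 4.2 are versions of those of Berman–Freixas i Montplet [BF], Donaldson [Do] and Berman–Boucksom–Guedj–Zeriahi [BBGZ, Lemma 7.7]. Zhang [Zh, §4] used them together in his work on the $\delta$-invariant, and we include their proofs. Slopes of determinants of $L^2$-norms along a single ray were studied by Darvas–Xia [DX]. Our contribution is to apply the two inequalities to the envelope of two rays, and to estimate the resulting determinant by taking a limit of orthonormal bases.

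Section 2 contains the preliminaries. In Section 3 we state two estimates and deduce Theorem 1.1 from them. They are proved in Section 4.

**Notations.** We write $V_k:=H^0(X,L^k)$ and $N_k:=\dim V_k$. Pointwise norms induced by $h_0$ are denoted by $|\cdot|$, and $\omega:=-\sqrt{-1}\partial\bar\partial\log|\sigma|^2$ for a local holomorphic frame $\sigma$ of $L$. A *potential* is a bounded $\omega$-psh function $u$. It stands for the metric with squared norm $e^{-u}|\cdot|^2$, and $d_\infty(u,v):=\|u-v\|_\infty$. We let $\mathcal H$ be the set of smooth $u$ with $\omega_u:=\omega+\sqrt{-1}\partial\bar\partial u>0$, and we put

$$
\mathrm{MA}(u):=\frac{\omega_u^n}{\int_X\omega^n},
\qquad
\|s\|_u^2:=\int_X|s|^2e^{-ku}\,\mathrm{MA}(0)\quad(s\in V_k).
$$

Time is related to the coordinate $\tau$ on $\mathbb C$ by $t=-\log|\tau|^2$. Working with unsquared norms and $t=-\log|\tau|$ halves both potentials and time, so it leaves (1.1) unchanged.

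The constants $C$ and $k_0$ depend only on $(X,L,h_0)$ and the test configurations, and $C$ may change from line to line. We always assume $k\ge k_0$, with $k_0$ large. A term $O_k(1)$ is bounded uniformly in $x\in X$ and $t\ge0$, by a constant that may depend on $k$ and on the chosen sections.

## 2. Filtrations, potentials and geodesic rays

In this section we fix the definitions and state the results that we quote. Section 2.1 is linear algebra, Section 2.2 lists the analytic inputs, and Section 2.3 relates the ray of a test configuration to its filtration.

### 2.1. Weights and spectral distances

We identify a decreasing filtration $\mathcal F$ of an $N$-dimensional vector space $V$ with its weight function $w(s):=\sup\{\lambda:s\in\mathcal F^\lambda V\}$, $s\neq0$. A basis $(e_j)$ is *adapted* to $w$ if

$$
w\Big(\sum a_je_j\Big)=\min\{w(e_j):a_j\ne0\}.
$$

Any two filtrations $w^1,w^2$ have a common adapted basis [BE, Proposition 1.14]. In such a basis one sets

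$$
d_p(w^1,w^2)^p:=\frac1N\sum_j|w^1(e_j)-w^2(e_j)|^p,
$$

and $d_\infty(w^1,w^2):=\max_j|w^1(e_j)-w^2(e_j)|=\max_{s\ne0}|w^1(s)-w^2(s)|$.

The *mean weight* is $S(w):=\frac1N\sum w(e_j)$, computed in an adapted basis. Every basis $(s_j)$ of $V$ satisfies

$$
\frac1N\sum_jw(s_j)\le S(w).
\tag{2.1}
$$

Indeed, the transition matrix has nonzero determinant, so after a permutation $e_j$ occurs in $s_j$ for every $j$. Given a Hermitian norm on $V$, equality in (2.1) holds for some orthonormal basis: order the $e_j$ by decreasing weight and apply the Gram–Schmidt process.

A basis adapted to $w^1$ and $w^2$ is also adapted to $\min(w^1,w^2)$. Hence

$$
d_1(w^1,w^2)=S(w^1)+S(w^2)-2S(\min(w^1,w^2)).
\tag{2.2}
$$

### 2.2. Geodesics, energy and Bergman kernels

A *subgeodesic* is a path $\gamma_r$ such that $(x,z)\mapsto\gamma_{\operatorname{Re}z}(x)$ is $\omega$-psh on the product of $X$ with a strip. The *geodesic* $\gamma_r$, $r\in[0,1]$, between potentials $u,v$ is the upper envelope of the bounded subgeodesics whose boundary values are at most $u$ and $v$. It is convex in $r$ and lies above $u-r\|u-v\|_\infty$. Thus its right derivative $\dot\gamma_0$ exists, and

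$$
\|\gamma_r-u\|_\infty\le r\|u-v\|_\infty,\qquad|\dot\gamma_0|\le\|u-v\|_\infty.
\tag{2.3}
$$

For $c\in\mathbb R$, the geodesic from $u+c$ to $v$ is $\gamma_r+(1-r)c$. Its initial velocity is $\dot\gamma_0-c$.

The *rooftop envelope* $P(u,v)$ is the largest $\omega$-psh function below $\min(u,v)$. Since constants are $\omega$-psh, we have $\|P(u,v)\|_\infty\le\max(\|u\|_\infty,\|v\|_\infty)$. The *Monge–Ampère energy* is

$$
E(u):=\frac1{(n+1)\int_X\omega^n}\sum_{j=0}^n\int_Xu\,\omega_u^j\wedge\omega^{n-j}.
$$

We use the following facts.

**(F1) Energy** (see [BBGZ]). The functional $E$ is nondecreasing, and $E(u+c)=E(u)+c$. Along a smooth path in $\mathcal H$, we have $\frac d{dr}E(\gamma_r)=\int_X\dot\gamma_r\,\mathrm{MA}(\gamma_r)$. If this path is a subgeodesic, then $E(\gamma_r)$ is convex in $r$.

**(F2) Distances** (Darvas [Da, Theorem 1 and Corollary 4.14]). For $u,v\in\mathcal H$ joined by the geodesic $\gamma$, and $p<\infty$,

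$$
d_p(u,v)^p=\int_X|\dot\gamma_0|^p\,\mathrm{MA}(u).
\tag{2.4}
$$

By decreasing approximation, $d_p$ extends to a distance on all potentials. It satisfies $d_p\le d_\infty$ and

$$
d_1(u,v)=E(u)+E(v)-2E(P(u,v)).
\tag{2.5}
$$

**(F3) Approximation.** Every potential is a decreasing limit of elements of $\mathcal H$ (Demailly; see [BK]). The geodesic between two elements of $\mathcal H$ is a uniform limit of smooth subgeodesics (Chen [Ch]).

**(F4) Positivity of direct images** (Berndtsson [B1, Theorem 1.2]). Let $F$ be a line bundle on $X$ and let $U\subset\mathbb C$ be open. Suppose that the pull-back of $F$ to $X\times U$ has a smooth metric of semipositive curvature. For $z\in U$, let $G(z)$ be the Gram matrix of a fixed basis of $H^0(X,F\otimes K_X)$ for the induced $L^2$-product. Then $-\log\det G$ is subharmonic on $U$.

**(F5) Bergman kernel of $h_0$** (Tian [Ti], Catlin [Ca], Zelditch [Ze]). If $(s_j)$ is a $\|\cdot\|_0$-orthonormal basis of $V_k$, then

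$$
\rho_k:=\frac1{N_k}\sum_j|s_j|^2=1+O(1/k)\quad\text{in }\mathscr C^2(X).
$$

### 2.3. Test configurations and their rays

An ample test configuration consists of a flat projective $\mathbb C^*$-equivariant morphism $\tau:\mathcal X\to\mathbb C$, a relatively ample equivariant line bundle $\mathcal L$, and an identification of the fiber over $1$ with $(X,L)$. We do not assume that $\mathcal X$ is normal.

The action trivializes the family over $\mathbb C^*$, so each $s\in V_k$ extends to an invariant section $\tilde s$ there. The filtration $\mathcal F_k$ has weight function

$$
w_k(s):=\max\{\lambda\in\mathbb Z:\tau^{-\lambda}\tilde s\in H^0(\mathcal X,\mathcal L^k)\}.
$$

Let $q:\mathcal Y\to\mathcal X$ be an equivariant resolution which is an isomorphism over $\mathbb C^*$. The ray $u_t$ is defined by the bounded psh solution of the homogeneous Monge–Ampère equation on $q^*\mathcal L$ over $|\tau|\le1$, with boundary value $h_0$ [PS, Theorem 3]. We use only the two properties contained in this definition.

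**(R1)** We have $u_0=0$, and the restriction of $u_t$ to each interval $[0,T]$ is a geodesic, up to rescaling time.

**(R2)** Over $0<|\tau|\le1$, the metric $e^{-u_t}|\cdot|^2$ lies between two positive multiples of a smooth metric on $q^*\mathcal L$.

The next lemma is standard.

**Lemma 2.1.** *Let $s\in V_k\setminus\{0\}$.*

*a) The function $e^{t\lambda}|s|^2e^{-ku_t}$ is bounded on $X\times[0,+\infty[$ for $\lambda=w_k(s)$. Conversely, if it is bounded for some $\lambda\in\mathbb R$, then $w_k(s)\ge\lambda-C$.*

*b) For any basis $(e_j)$ adapted to $w_k$,*

$$
u_t=\frac1k\log\sum_je^{tw_k(e_j)}|e_j|^2+O_k(1).
\tag{2.6}
$$

*c) There are $\phi_t\in\mathcal H$ with $\|u_t-\phi_t\|_\infty\le C$ and $|d\phi_t|_\omega\le Ce^{Ct}$. Moreover, $\|u_t\|_\infty\le C(1+t)$ and $|w_k(s)|\le Ck$.*

*Proof.* a) For $\lambda\in\mathbb Z$, the function in question is the squared norm of $\tau^{-\lambda}\tilde s$ in the metric of (R2). This gives the first claim.

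If the function is bounded for a real $\lambda$, then $\tau^{-\lfloor\lambda\rfloor}\tilde s$ has no pole on the smooth variety $\mathcal Y$. The coherent sheaf $q_*\mathcal O_{\mathcal Y}/\mathcal O_{\mathcal X}$ is supported on $\{\tau=0\}$, so it is annihilated by some power $\tau^M$. Hence $\tau^{M-\lfloor\lambda\rfloor}\tilde s$ is regular on $\mathcal X$. This gives $w_k(s)\ge\lambda-1-M$, with $M$ independent of $k$.

b) The space $H^0(\mathcal X,\mathcal L^k)$ is spanned by its $\mathbb C^*$-eigenvectors, which are the sections $\tau^{-\lambda}\tilde f$ with $f\in V_k\setminus\{0\}$ and $\lambda\le w_k(f)$ an integer. It is therefore generated over $\mathbb C[\tau]$ by the sections $\tau^{-w_k(e_j)}\tilde e_j$. By ampleness, these have no common zero for $k\ge k_0$. By (R2) and compactness, the sum of their squared norms is bounded above and away from zero over $0<|\tau|\le1$. This is (2.6).

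c) Let $\phi_t$ be the first term on the right of (2.6) for $k=k_0$. It belongs to $\mathcal H$ because $L^{k_0}$ is very ample. The sum under the logarithm lies between $C^{-1}e^{-Ct}$ and $Ce^{Ct}$, and its differential on $X$ has norm at most $Ce^{Ct}$. This gives the bounds on $\phi_t$ and $u_t$. The bound on $w_k$ follows from the bound on $u_t$ and the two claims of a). $\square$

## 3. Rooftop envelopes, translations and chordal distances

Here we deduce Theorem 1.1 from two estimates, whose proofs are postponed to Section 4. We fix $\mathcal T_1,\mathcal T_2$ and mark the associated objects with superscripts. The first estimate matches the rooftop envelope of the rays with the minimum of the weight functions.

**Theorem 3.1.** *For all $c\in\mathbb R$ and $k\ge k_0$,*

$$
\limsup_{t\to\infty}\left|\frac{E(P(u^1_t+ct,\,u^2_t))}{t}-\frac{S(\min(w^1_k+kc,\,w^2_k))}{k}\right|\le\frac{C(1+|c|)}{k}.
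$$

The second concerns a single ample test configuration. It says that a limit of sections which are small far out on the ray has large weight.

**Proposition 3.2.** *Suppose that $t_i\to\infty$, that $\lambda_i\to\lambda$ in $\mathbb R$, and that $s_i\to s\ne0$ in $V_k$. If $\|s_i\|^2_{u_{t_i}}\le e^{-\lambda_it_i}$ for all $i$, then $w_k(s)\ge\lambda-C$.*

*Proof of Theorem 1.1 for $p<\infty$.* Let $\phi^1_t,\phi^2_t$ be as in Lemma 2.1c). Choose $R>0$ such that $\|\phi^1_t-\phi^2_t\|_\infty\le Rt$ for $t\ge1$ and $|w^1_k-w^2_k|\le Rk$ for $k\ge k_0$. Let $\gamma$ be the geodesic from $\phi^1_t$ to $\phi^2_t$, and let $(e_j)$ be adapted to $w^1_k$ and $w^2_k$. Following [B2] and [CM], consider the probability measures

$$
\mu_t:=(\dot\gamma_0/t)_*\mathrm{MA}(\phi^1_t),
\qquad
\nu_k:=\frac1{N_k}\sum_j\delta_{(w^2_k(e_j)-w^1_k(e_j))/k}.
$$

By (2.3) and the choice of $R$, both are supported in $[-R,R]$. Translating the first endpoint in (2.4), and using the definition of the spectral distance, we obtain

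$$
\int|x-c|^p\,d\mu_t=\Big(\frac{d_p(\phi^1_t+ct,\phi^2_t)}t\Big)^p,
\qquad
\int|x-c|^p\,d\nu_k=\Big(\frac{d_p(w^1_k+kc,w^2_k)}k\Big)^p.
\tag{3.1}
$$

Since $d_p\le d_\infty$, replacing $\phi^1_t,\phi^2_t$ by $u^1_t,u^2_t$ changes $d_p(\phi^1_t+ct,\phi^2_t)$ by at most $C$.

Take $p=1$ in (3.1), and expand the two distances by (2.5) and (2.2). Theorem 3.1 compares the last terms of these expansions. Applied to the pairs $(\mathcal T_1,\mathcal T_1)$ and $(\mathcal T_2,\mathcal T_2)$ with $c=0$, it also compares the first two terms, because $E$ and $S$ commute with adding constants. Therefore

$$
\limsup_{t\to\infty}\left|\int|x-c|\,d(\mu_t-\nu_k)\right|\le\frac Ck
\qquad\text{for all }c\in[-R,R].
\tag{3.2}
$$

For $p>1$ and $|x|\le R$, we have

$$
|x|^p=\frac{p(p-1)}2\int_{-R}^R|x-c|\,|c|^{p-2}\,dc-(p-1)R^p.
$$

Indeed, the two sides are even, vanish at $0$, and have the same distributional second derivative. Integrate this identity against $\mu_t-\nu_k$, which has total mass zero. The integral in (3.2) is bounded by $2R$ in absolute value, so Fubini's theorem and Fatou's lemma give

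$$
\limsup_{t\to\infty}\left|\Big(\frac{d_p(u^1_t,u^2_t)}t\Big)^p-\Big(\frac{d_p(w^1_k,w^2_k)}k\Big)^p\right|\le\frac{CpR^{p-1}}k.
\tag{3.3}
$$

For $p=1$, this is (3.2) with $c=0$.

By (3.3), the upper and lower limits of $(d_p(u^1_t,u^2_t)/t)^p$ differ by at most $2CpR^{p-1}/k$ for every large $k$. So the chordal limit exists. Then (3.3) is the first estimate of (1.3), which implies the existence of the spectral limit and (1.2). $\square$

*Proof of Theorem 1.1 for $p=+\infty$.* Put $\Delta_k:=d_\infty(w^1_k,w^2_k)/k$. Let $D^-$ and $D^+$ be the lower and upper limits of $\|u^1_t-u^2_t\|_\infty/t$. Formula (2.6), written in a common adapted basis, gives $D^+\le\Delta_k$.

For $s\in V_k\setminus\{0\}$, Lemma 2.1a) gives

$$
\log\|s\|^2_{u^2_t}\le k\|u^1_t-u^2_t\|_\infty-t\,w^1_k(s)+O_k(1).
$$

Apply Proposition 3.2 with $s_i=s$, along a sequence $t_i$ realizing $D^-$. It yields $w^2_k(s)\ge w^1_k(s)-kD^--C$. The same holds with the two test configurations exchanged, so

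$$
D^+\le\Delta_k\le D^-+C/k.
$$

Letting $k\to\infty$ shows that $D^+=D^-$, and (1.2) and (1.3) follow. $\square$

## 4. Maximum principle, convexity and energy slopes

It remains to prove the two estimates of Section 3. Proposition 3.2 is proved in Section 4.1. Section 4.2 gives two inequalities for the energy, and Section 4.3 combines these results to prove Theorem 3.1.

### 4.1. Limits of small sections

We compare the ray with the subgeodesic defined by one holomorphic section, a device familiar from [B2] and [RWN].

*Proof of Proposition 3.2.* Cover $X$ by finitely many relatively compact coordinate charts on which $L$ is trivialized. Fix $\epsilon>0$ such that every point is the center of a ball of radius $\epsilon$ in one of them. By Lemma 2.1c), the oscillation of $u_t$ on such a ball of radius $\epsilon e^{-Ct}$ is bounded independently of $t$. The sub-mean value inequality on these balls gives

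$$
\sup_X|f|^2e^{-ku_t}\le e^{At+B}\,\|f\|^2_{u_t}\qquad(f\in V_k,\ t\ge0).
$$

Here $B$ depends on $k$ but not on $f$ or $t$. The constant $A:=2nC$ comes from the volume of the ball and is independent of $k$.

By the hypothesis on $s_i$, the inequality

$$
\frac1k\Big(\log|s_i|^2+(\lambda_i-A)t-B\Big)\le u_t
\tag{4.1}
$$

holds at $t=t_i$. Since $u_0=0$ and the sequence $(s_i)$ is bounded, we can enlarge $B$, independently of $i$, so that it also holds at $t=0$.

The left-hand side of (4.1) is a subgeodesic. Its maximum with a sufficiently negative constant is a bounded subgeodesic, still below $u_t$ at both endpoints. By (R1), the inequality (4.1) therefore holds for all $t\in[0,t_i]$.

Now fix $t$ and let $i\to\infty$. We get $e^{(\lambda-A)t}|s|^2e^{-ku_t}\le e^B$ for all $t\ge0$. By Lemma 2.1a), $w_k(s)\ge\lambda-A-C$. $\square$

### 4.2. Two tangent inequalities for the energy

Both lemmas below use only that a convex function lies above its tangent at the origin. Their sources are given in the Introduction.

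Let $(s_j)$ be a $\|\cdot\|_0$-orthonormal basis of $V_k$. For a potential $u$, put

$$
E_k(u):=-\frac1{kN_k}\log\det\big(\langle s_i,s_j\rangle_u\big).
$$

This does not depend on the choice of the orthonormal basis. The functional $E_k$ is nondecreasing and satisfies $E_k(u+c)=E_k(u)+c$, so it is $1$-Lipschitz for $d_\infty$.

**Lemma 4.1.** *Every potential $u$ satisfies $E(u)\le E_k(u)+C\|u\|_\infty/k$.*

*Proof.* By (F3), choose $u_i\in\mathcal H$ decreasing to $u$. Then $E(u)\le E(u_i)$, and $E_k(u_i)\to E_k(u)$ by dominated convergence. Also $\limsup\|u_i\|_\infty\le\|u\|_\infty$, by Dini's theorem applied to $\max(u_i,\sup u)$. So we may assume $u\in\mathcal H$.

Fix $a>0$ with $a\omega+\operatorname{Ric}(\omega)\ge0$. We take $k_0>a$ and put $\theta:=1-a/k$. Let $\gamma$ be a smooth subgeodesic. Endow $F:=L^k\otimes K_X^{-1}$ with the metric induced by $h_0$ and $\omega^n$, multiplied by $e^{-k\theta\gamma}$. On the product of $X$ with the strip, its curvature is

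$$
\big(a\omega+\operatorname{Ric}(\omega)\big)+(k-a)\big(\omega+\sqrt{-1}\partial\bar\partial\gamma\big)\ge0.
$$

The induced $L^2$-norm on $H^0(X,F\otimes K_X)=V_k$ is a constant multiple of $\|\cdot\|_{\theta\gamma_r}$. By (F4), the function $r\mapsto E_k(\theta\gamma_r)$ is convex.

By (F3), this convexity persists when $\gamma$ is the geodesic from $0$ to $u$. We can differentiate the Gram matrix at $r=0$ under the integral sign, by (2.3). This gives

$$
E_k(\theta u)\ge\frac d{dr}\Big|_{r=0^+}E_k(\theta\gamma_r)=\theta\int_X\dot\gamma_0\,\rho_k\,\mathrm{MA}(0).
$$

We have $|E_k(u)-E_k(\theta u)|\le a\|u\|_\infty/k$ and $|\dot\gamma_0|\le\|u\|_\infty$, while $\theta\rho_k=1+O(1/k)$ by (F5). Hence

$$
E_k(u)\ge\int_X\dot\gamma_0\,\mathrm{MA}(0)-\frac{C\|u\|_\infty}k.
$$

The last integral equals $E(u)$. Indeed, for $b:=\|u\|_\infty$, formulas (2.4) and (2.5) give

$$
\int_X(\dot\gamma_0+b)\,\mathrm{MA}(0)=d_1(-b,u)=E(u)+b.\qquad\square
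$$

**Lemma 4.2.** *Let $(s_j)$ be a $\|\cdot\|_0$-orthonormal basis of $V_k$, let $\lambda_j\in\mathbb R$, and put*

$$
\psi_t:=\frac1k\log\Big(\frac1{N_k}\sum_je^{t\lambda_j}|s_j|^2\Big).
$$

*Then for all $t\ge0$,*

$$
E(\psi_t)\ge E(\psi_0)+\frac tk\Big(\frac1{N_k}\sum_j\lambda_j-\frac Ck\max_j|\lambda_j|\Big).
$$

*Proof.* The path $\psi_t$ is a smooth subgeodesic in $\mathcal H$. By (F1), $E(\psi_t)$ is convex, and its derivative at $t=0$ is

$$
\frac1{kN_k}\sum_j\lambda_j\int_X|s_j|^2\,\frac{\mathrm{MA}(\psi_0)}{\rho_k}.
$$

Since $\psi_0=\frac1k\log\rho_k$, (F5) gives $\mathrm{MA}(\psi_0)/\rho_k=(1+O(1/k))\,\mathrm{MA}(0)$ uniformly on $X$. So each integral differs from $1$ by at most $C/k$. $\square$

### 4.3. The slope of the energy of the rooftop envelope

*Proof of Theorem 3.1.* Write $v_t:=P(u^1_t+ct,u^2_t)$ and $w:=\min(w^1_k+kc,w^2_k)$. By Lemma 2.1c),

$$
\|v_t\|_\infty\le C(1+|c|)(1+t),\qquad|w|\le C(1+|c|)k.
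\tag{4.2}
$$

*Lower bound.* Choose a $\|\cdot\|_0$-orthonormal basis $(s_j)$ giving equality in (2.1) for $w$. Form $\psi_t$ as in Lemma 4.2, with $\lambda_j:=w(s_j)$. Lemma 2.1a), applied to each $s_j$ and to both rays, gives

$$
\psi_t\le\min(u^1_t+ct,\,u^2_t)+O_k(1).
$$

As $\psi_t$ is $\omega$-psh, it follows that $\psi_t\le v_t+O_k(1)$. The monotonicity of $E$, Lemma 4.2 and (4.2) now yield

$$
\liminf_{t\to\infty}\frac{E(v_t)}t\ge\frac{S(w)}k-\frac{C(1+|c|)}k.
$$

*Upper bound.* By Lemma 4.1 and (4.2), it is enough to show that

$$
\limsup_{t\to\infty}\frac{E_k(v_t)}t\le\frac{S(w)+C}k.
\tag{4.3}
$$

Let $t_i\to\infty$ realize this upper limit. For each $i$, choose a $\|\cdot\|_0$-orthonormal basis $(s_{i,j})_j$ which is orthogonal for $\|\cdot\|_{v_{t_i}}$. Define $\alpha_{i,j}$ by $\|s_{i,j}\|^2_{v_{t_i}}=e^{-\alpha_{i,j}t_i}$, so that

$$
\frac{E_k(v_{t_i})}{t_i}=\frac1{kN_k}\sum_j\alpha_{i,j}.
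$$

By (4.2), the numbers $\alpha_{i,j}$ are bounded independently of $i$. The set of orthonormal bases is compact. After passing to a subsequence, we thus have $\alpha_{i,j}\to\alpha_j$ and $s_{i,j}\to f_j$, where $(f_j)$ is again an orthonormal basis.

Since $v_t\le u^1_t+ct$ and $v_t\le u^2_t$, we have

$$
\|s_{i,j}\|^2_{u^1_{t_i}}\le e^{-(\alpha_{i,j}-kc)t_i},
\qquad
\|s_{i,j}\|^2_{u^2_{t_i}}\le e^{-\alpha_{i,j}t_i}.
$$

Proposition 3.2 gives $w^1_k(f_j)+kc\ge\alpha_j-C$ and $w^2_k(f_j)\ge\alpha_j-C$. In other words, $\alpha_j\le w(f_j)+C$. By (2.1),

$$
\frac1{N_k}\sum_j\alpha_j\le\frac1{N_k}\sum_jw(f_j)+C\le S(w)+C.
$$

This is (4.3). It completes the proof of Theorem 3.1, and hence of Theorem 1.1. $\square$
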